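\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\begin{document}
\title{Convexity and Uniqueness in Memoryless Choice Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A memoryless rule selects the first atom of a planar Poisson process lying below a prescribed curve. For the best-choice objective, Gnedin and Carreira showed that an optimal curve obeys a balance equation. We prove that this equation has exactly one solution and that the solution is optimal. The same holds for every nonconstant nondecreasing loss of the rank which admits a finite risk, including the loss of Robbins' problem. The reason is that all tail probabilities of the selected rank are convex in the inverse of the curve. For best choice from $n$ observations we prove uniqueness for each $n$ and expand the value up to $O(n^{-2})$. For general losses, uniqueness in discrete time is shown to fail.
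\end{abstract}

\section{Introduction}

An observer who forgets every rejected offer can only compare the current offer with a threshold fixed in advance. When the loss depends on the overall rank, the thresholds interact: an early threshold affects both the chance of reaching a later stage and the rank of the item chosen there. Backward induction is therefore unavailable. The first-order conditions express indifference between stopping and continuing, but they do not by themselves identify the optimum.

For the best-choice objective the problem goes back to Enns \cite{Enns}, and for a constant threshold to Gilbert and Mosteller \cite{GM}. For the expected rank, which is Robbins' problem, memoryless rules were studied by Bruss and Ferguson \cite{BF} and by Assaf and Samuel-Cahn \cite{ASC}. Gnedin \cite{G07} formulated the problem for a general loss in terms of a planar Poisson process (PPP) and derived a functional equation for an optimal curve from the first variation. Carreira \cite{Car} obtained its best-choice form by a formal limit from discrete time.

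The closest work is that of Gnedin and Carreira \cite{GC}. Their central theorem states that an optimal best-choice curve satisfies the \emph{balance at the boundary} equation. They deduce integral identities and the behaviour at the horizon, and by solving the equation numerically they obtain the value $v=0.562055114$. Their sequel \cite{GC2} evaluates low-parameter rules for other losses. In these papers the equation is a necessary condition, and we know of no earlier proof of sufficiency or uniqueness in the PPP problem, for any loss.

We prove both for every loss, assuming only that the risk can be finite (Theorem \ref{main}). The main step is to describe a rule by the time $g(x)$ from which the score $x$ is acceptable. The probability that the selected rank exceeds $m$ turns out to be convex in $g$, for all $m$ at once (Theorem \ref{convex}). Unbounded losses are handled by a conservation law along the boundary, which is a pointwise form of the sum rule of \cite{GC}.

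In discrete time the inverse threshold is confined to a lattice and this convexity is lost. For best choice another argument gives uniqueness for every $n$, together with the expansion
\[
v_n=v+\frac{1-e^{-q}}{2n}+\frac{e^{-q}}{12}\,\frac{\log n}{n^2}+O(n^{-2}),
\]
where $q$ is the horizon constant of \cite{GC}. The first correction, with remainder $O(n^{-2}\log n)$, was stated there without proof. For general losses there is no such uniqueness: for every large $n$ we exhibit a loss with two optimal threshold sequences. We do not obtain a closed form for $v$.

Section 2 sets up the model and Section 3 proves convexity. Section 4 characterises the optimal curve, and Section 5 specialises to best choice near the horizon. Section 6 treats discrete time.

\section{The PPP framework}

Let $\Pi$ be a unit rate PPP on $[0,1]\times[0,\infty)$. An atom $(t,x)$ is a score $x$ arriving at time $t$, and the lowest score has rank $1$. A \emph{threshold curve} is a nondecreasing right-continuous function $f:[0,1)\to[0,\infty)$. The associated rule selects the earliest atom of the subgraph $D=\{(t,x):x\le f(t)\}$. General Borel acceptance sets do no better \cite[Lemma 1]{G07}. Let $R$ be the rank of the selected atom, with $R=\infty$ if none is selected.

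Fix a finite nondecreasing loss $\ell(r)$, $r=1,2,\dots$, normalised by $\ell(1)=0$, and put $\ell(\infty):=\sup\ell\in(0,\infty]$. The \emph{risk} is
\begin{equation}\label{mix}
\rho(f):=\me\,\ell(R)=\sum_{m\ge1}\omega_m\,\prob[R>m],\qquad \omega_m:=\ell(m+1)-\ell(m)\ge0.
\end{equation}
Our only assumption is that $\rho(f)<\infty$ for some curve. This holds for bounded losses and for losses of polynomial growth \cite{G07}.

Write $g(x):=\inf\{t:f(t)>x\}$, with $\inf\varnothing=1$, and let $F,G$ be the primitives of $f,g$ vanishing at $0$. Survival to time $t$ has probability $e^{-F(t)}$. Given survival, the number of atoms with scores below $x$ is Poisson with mean
\[
\Lambda(t,x):=x-\int_0^t (f(s)\wedge x)\,\dd s .
\]
Note that $\Lambda(t,f(t))=f(t)-F(t)$, and that $\Lambda_x=1-t+g(x)$ inside $D$. Put
\[
Q(z):=\me\,\ell(1+{\rm Poisson}(z)),\qquad S:=e^{-F}Q(\Lambda),\qquad K:=e^{-F}Q'(\Lambda).
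\]
Conditioning on the selected atom gives, as in \cite{G07},
\begin{equation}\label{risk}
\rho(f)=\iint_D S+\ell(\infty)e^{-F(1)},\qquad \infty\cdot0:=0 .
\end{equation}
The function $Q$ is finite everywhere, hence entire. Indeed, if $\ell$ is unbounded, a curve of finite risk has $F(1)=\infty$. Then $f-F$ is unbounded above by Gronwall's inequality, and the claim follows from (\ref{risk}). Also $Q(0)=0$, $Q'(z)>0$ for $z>0$, and $Q(z)\to\ell(\infty)$ as $z\to\infty$.

Suppose an atom arrives at $(t,x)$. On the event of survival to $t$, accepting it costs $S(t,x)$. If it is rejected, it adds one to the rank of every higher score. Since $\me\,\ell(2+{\rm Poisson}(z))=Q(z)+Q'(z)$, rejection costs
\[
C(t,x):=\ell(\infty)e^{-F(1)}+\iint_{D\cap\{u>t\}}\bigl[S(u,y)+{\bf 1}(y>x)K(u,y)\bigr]\,\dd y\,\dd u .
\]
The \emph{balance equation} is
\begin{equation}\label{bal}
S(t,f(t))=C(t,f(t)),\qquad 0\le t<1.
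\end{equation}
For $F(1)=\infty$ this is the equation of \cite[Section 3]{G07}, and for $\ell(r)={\bf 1}(r>1)$ it is the equation of \cite{GC}.

\section{Convexity}

Let $\mathcal G$ be the convex set of all nondecreasing right-continuous functions $g:[0,\infty)\to[0,1]$. For $g\in\mathcal G$ call $(t,x)$ acceptable if $t\ge g(x)$. Let $R$ be the rank of the earliest acceptable atom, with $R=\infty$ if there is no earliest one. This extends the class of rules by allowing $f=\infty$ on a terminal interval. Put $P_m(g):=\prob[R>m]$.

\begin{theorem}\label{convex}
For every $m\ge1$ the functional $P_m$ is convex on $\mathcal G$ and continuous under almost everywhere convergence. In particular, for every loss the risk is convex in $g$.
\end{theorem}

\begin{proof}
Condition on the score of rank $m+1$ being $x$; this score has density $e^{-x}x^m/m!$. Let $\sigma$ be the infimum of the arrival times of acceptable atoms with rank above $m$, or $1$ if there are none. The atom at level $x$ has a uniform arrival time, and the higher atoms form an independent PPP. Hence for $0\le u<1$
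\begin{equation}\label{H}
\prob[\sigma>u]=H(u,g):=\bigl(1-(u-g(x))_+\bigr)\exp\Bigl(-\int_x^\infty (u-g(y))_+\,\dd y\Bigr).
\end{equation}
The function $H$ is log-concave jointly in $(u,g)$, so the sets $\{H\ge p\}$ are convex. It follows that for $0<p<1$ the quantile
\[
\sigma_p(g):=\sup\{u\in[0,1):H(u,g)\ge p\}
\]
is concave in $g$. For uniformly distributed $p$ it has the law of $\sigma$.

The $m$ lowest atoms, taken in random order, are independent and uniform in $[0,1]\times[0,x]$, and independent of $\sigma$. We have $R>m$ precisely when none of them is acceptable and arrives before $\sigma$. By monotonicity, $\sigma\ge g(x)\ge g(y)$ for $y<x$. So each of these atoms is acceptable and arrives before $\sigma$ with conditional probability $\sigma-G(x)/x$. Therefore
\begin{equation}\label{rep}
P_m(g)=\int_0^\infty\frac{e^{-x}}{m!}\int_0^1\Bigl(x\bigl(1-\sigma_p(g)\bigr)+G(x)\Bigr)^m\dd p\,\dd x ,
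\end{equation}
where $\sigma_p$ depends also on $x$. The expression raised to the power $m$ is nonnegative and convex in $g$, so $P_m$ is convex.

Now let $g_k\to g$ a.e., and let $x$ be a point of convergence. For $u<g(\infty)$ the integrands in (\ref{H}) vanish outside a fixed bounded interval when $k$ is large, so the integrals converge. For $u>g(\infty)$ they tend to infinity by Fatou's lemma. Thus $\sigma$ converges in distribution, and dominated convergence applies in (\ref{rep}).
\end{proof}

In words, averaging the inverses of two curves gives a stochastically smaller rank than choosing between the two rules at random.

\section{Balance at the boundary}

Call a curve \emph{regular} if it is continuously differentiable on $[0,1)$ with $f(0)>0$, $f'>0$ and $f(1-)=\infty$.

\begin{theorem}\label{main}
There is exactly one threshold curve $f^*$ of minimal risk. It is regular and satisfies {\rm(\ref{bal})} for all $t$. No other threshold curve satisfies {\rm(\ref{bal})} for almost all $t$.
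\end{theorem}

The proof occupies this section.

\subsection{Small variations}

For an unbounded loss $C$ may be infinite even when the risk is finite. We therefore work with
\[
V(t,x):=S(t,x)+\iint_{D\cap\{u<t\}}S+\iint_{D\cap\{u<t\ {\rm or}\ y<x\}}K,
\]
which is finite and continuous for $t<1$. The two functions are related by
\begin{equation}\label{CV}
C-S=\Theta-V,\qquad \Theta:=\rho(f)+\iint_DK\in(0,\infty].
\end{equation}

\begin{lemma}\label{var}
Let $\rho(f)<\infty$. Let $\tilde f$ be a curve whose subgraph $\tilde D$ differs from $D$ only within a fixed box $[0,\bar t\,]\times[0,\bar x]$. Put $\eta={\bf 1}_{\tilde D}-{\bf 1}_D$ and $\varepsilon=\iint|\eta|$. As $\varepsilon\to0$:
\begin{itemize}
\item[\rm(i)] if $\ell$ is bounded, then $\rho(\tilde f)-\rho(f)=\iint\eta\,(S-C)+O(\varepsilon^2)$;
\item[\rm(ii)] if $\bar t<1$ and $\iint\eta=0$, then $\rho(\tilde f)-\rho(f)=\iint\eta\, V+O(\varepsilon^2)$.
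\end{itemize}
\end{lemma}

\begin{proof}
View $\eta$ as a signed measure. The variation increases $F(u)$ by $\eta\{t\le u\}$ and decreases $\Lambda(u,y)$ by $\eta\{t\le u,\,x\le y\}$. So $S(u,y)$ changes by
\begin{equation}\label{dS}
-S(u,y)\,\eta\{t\le u\}-K(u,y)\,\eta\{t\le u,\,x\le y\}+O(\varepsilon^2e^{-F(u)}).
\end{equation}
The error is uniform for bounded $y$, and for all $y$ if $\ell$ is bounded. Substituting in (\ref{risk}) and using $\iint_De^{-F}\le1$ and Fubini's theorem gives (i).

In case (ii), neither $F(1)$ nor the values $S(u,y)$ with $u>\bar t$, $y>\bar x$ change, and the rest of $D$ is bounded. Since $\eta$ has total mass zero, the main part of (\ref{dS}) equals $S\,\eta\{t>u\}+K\,\eta\{t>u\text{ or }x>y\}$. Fubini's theorem now gives (ii).
\end{proof}

Inside $D$ we have, for almost all values of the variable of differentiation,
\begin{align*}
V_x&=(1-t+g(x))K(t,x)+\int_t^1K(u,x)\,\dd u>0,\\
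V_t&=-f(t)S(t,x)-xK(t,x)+\int_0^{f(t)}S(t,y)\,\dd y+\int_x^{f(t)}K(t,y)\,\dd y .
\end{align*}
Introduce
\[
a(t):=K(t,f(t)),\quad c(t):=\int_t^1K(u,f(t))\,\dd u,\quad
\pi(t):=\int_0^{f(t)}[S(t,f(t))-S(t,y)]\,\dd y .
\]
The formula for $V_t$ holds also at $x=f(t)$, where it reads $V_t=-\pi-fa$. Consequently,
\begin{equation}\label{mono}
\parbox{0.85\textwidth}{$V$ strictly increases upwards along a jump of $f$, and strictly decreases in time along a flat piece of $f$ at a positive level.}
\end{equation}

\subsection{A conservation law}

For a regular curve, and with $t=g(x)$, define
\[
E(x):=\int_0^x[S(t,x)-S(t,y)]\,\dd y+\int_t^1\!\!\int_0^xyK(u,y)\,\dd y\,\dd u\ \ge0 .
\]
Whether or not the curve is balanced, we have
\begin{equation}\label{dE}
\dd E(x)=x\,\dd V(g(x),x),\qquad E(0)=0.
\end{equation}
For $x<f(0)$ this is immediate from the formula for $V_x$. For $x=f(t)$ the first term of $E$ is $\pi(t)$, and
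\[
\pi'=-f\pi+f(f'-f)a+\int_0^{f}yK(t,y)\,\dd y .
\]
The second term has $t$-derivative $ff'c-\int_0^fyK(t,y)\,\dd y$. The sum is $f\,[f'(a+c)-\pi-fa]$, which is $f$ times the derivative of $V(t,f(t))$. This proves (\ref{dE}).

Integration by parts gives $\pi(t)=\int_0^{f(t)}y(1-t+g(y))K(t,y)\,\dd y$. Hence, by Fubini's theorem,
\begin{equation}\label{intE}
\int_0^1E(f(t))\,\dd t=\iint_DyK(u,y)\,\dd y\,\dd u .
\end{equation}

\begin{lemma}\label{reg}
Suppose $f$ is unbounded and $V(t,f(t))$ is a.e.\ constant. Then $f$ is regular and
\begin{equation}\label{ode}
f'=\frac{\pi+fa}{a+c}.
\end{equation}
There is a constant $\kappa>0$ such that $E(x)=\kappa$ for $x\ge f(0)$ and $E(x)\le\kappa$ for all $x$. If also $\rho(f)<\infty$, then {\rm(\ref{bal})} holds for all $t$.
\end{lemma}

\begin{proof}
By continuity, $V$ takes the same value at all points $(t,f(t))$ and $(t,f(t-))$. Since $V(t,f(t))=0$ exactly when $f(t)=0$, this value is positive and $f(0)>0$. By (\ref{mono}), $f$ is continuous and strictly increasing. So $V_t$ and $V_x$ are continuous on $D$, with boundary values $-\pi-fa$ and $a+c$. Join two nearby boundary points by a horizontal and a vertical segment in $D$. The increments of $V$ along the two segments cancel, which gives (\ref{ode}) and regularity. The assertions on $E$ follow from (\ref{dE}) and $V_x>0$.

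Let $\rho(f)<\infty$. By (\ref{intE}) we have $\iint_DK<\infty$. So $\Theta<\infty$, and $C-S$ is a finite constant on the curve. As $t\to1$, $C(t,f(t))$ tends to $\ell(\infty)e^{-F(1)}$, and it remains to show that $S(t,f(t))$ has the same limit. If $F(1)<\infty$, this holds because $f-F\to\infty$. If $F(1)=\infty$, take $0<z<f(t)$ and note that $\kappa\ge\pi(t)\ge z[S(t,f(t))-S(t,z)]$. Thus
\[
S(t,f(t))\le\kappa/z+e^{-F(t)}Q(z).
\]
Letting $t\to1$ and then $z\to\infty$ gives the limit $0$.
\end{proof}

\subsection{Existence and necessity}

By Helly's theorem, Theorem \ref{convex} and Fatou's lemma in (\ref{mix}), the risk attains its minimum over $\mathcal G$. Let $g$ be any minimiser, and put $t_0=g(0)$, $t_1=g(\infty)$. Then $t_0<t_1$, since otherwise $R=\infty$ a.s.

Suppose $t_1-t_0<1$. A finite rank can only be selected within $[t_0,t_1]$. The map
\[
(t,x)\mapsto\bigl((t-t_0)/(t_1-t_0),\ (t_1-t_0)x\bigr)
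\]
turns this part of $\Pi$ into a copy of $\Pi$. The image rule selects the image of the same atom, but the competitors from outside $[t_0,t_1]$ are gone. This strictly decreases every $P_m$, a contradiction. Hence $g$ corresponds to a finite curve $f$ with $f(t)>0$ for $t>0$.

The curve is unbounded. Otherwise $F(1)<\infty$, so $\ell$ is bounded and $C(1,x)>S(1,x)$ for all $x$. By Lemma \ref{var}(i), raising $f$ to $f(1-)+1$ on a short terminal interval would reduce the risk.

Call $(t,f(t-))$, $t>0$, \emph{addable} if $f(s)>f(t-)$ for all $s>t$. Adjoining $[t-\delta,1]\times[0,f(t-)+\delta]$ to $D$ then adds a set of positive area which shrinks to that point as $\delta\to0$. Call $(t,f(t))$ \emph{removable} if $f(t)>0$ and $f(s)<f(t)$ for all $s<t$. Deleting $[0,t+\delta]\times(f(t)-\delta,\infty)$ then removes a set of positive area which shrinks to that point. Both operations preserve monotonicity. Perform them at two distinct points with equal areas. By Lemma \ref{var}(ii) and optimality,
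\[
V(\text{addable point})\ \ge\ V(\text{removable point}).
\]
The bottom of a jump is addable and its top is removable, so (\ref{mono}) excludes jumps. The right end of a maximal flat piece is addable and its left end is removable, so flat pieces are excluded too. Every point of the curve with $t>0$ is now both addable and removable. Hence $V$ is constant on the curve. By Lemma \ref{reg}, every minimiser is regular and satisfies (\ref{bal}).

\subsection{Sufficiency}

Let $f$ satisfy (\ref{bal}) a.e. By (\ref{CV}), $\Theta<\infty$ and $V(t,f(t))=\Theta$ a.e. If $f$ were bounded, then $\ell$ would be bounded, and letting $t\to1$ in (\ref{bal}) would give $Q(f(1-)-F(1))=\ell(\infty)$, which is impossible. So Lemma \ref{reg} applies. Let $\tilde f$ be a minimiser, with inverse $\tilde g$. We show that $\rho(\tilde f)\ge\rho(f)$.

Fix $m$ with $\omega_m>0$, and mark by the index $m$ the quantities computed for the curve $f$ and the loss ${\bf 1}(r>m)$. Then $E=\sum_m\omega_mE_m$ with nonnegative terms, so $E_m$ is bounded. Put $B_m(x):=(C_m-S_m)(g(x),x)$. By (\ref{CV}) and (\ref{dE}), $\dd B_m=-\dd E_m/x$. Also $B_m(\infty)=0$, since $C_m$ and $S_m$ both tend to $e^{-F(1)}$ along the curve.

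Define $g_k\in\mathcal G$ to be $\tilde g$ on $[0,k)$ and $g\vee\tilde g(k)$ on $[k,\infty)$. Since $\tilde g(k)<1=g(\infty)$, the difference $\gamma=g_k-g$ has bounded support. Let $\Gamma$ be its primitive. By Lemma \ref{var}(i), the right derivative of $P_m(g+\varepsilon\gamma)$ at $\varepsilon=0$ is $\int\gamma B_m$. Convexity and two integrations by parts give
\[
P_m(g_k)-P_m(g)\ge\int_0^\infty\gamma B_m\,\dd x=\int_0^\infty\frac{\Gamma(x)}{x}\,\dd E_m(x)
=-\int_0^\infty E_m(x)\,\frac{x\gamma(x)-\Gamma(x)}{x^2}\,\dd x .
\]
Put $z(x):=(xg(x)-G(x))/x^2$, and define $z_k,\tilde z$ in the same way from $g_k,\tilde g$. The function $z$ is nonnegative and is the derivative of $G(x)/x$, so it is a probability density. The same is true of $z_k$ and $\tilde z$. Since $z_k=\tilde z$ on $[0,k)$, we have $z_k\to\tilde z$ in $L^1$. Using the continuity of $P_m$, we obtain
\[
P_m(\tilde g)-P_m(g)\ge\int_0^\infty E_m\,z\,\dd x-\int_0^\infty E_m\,\tilde z\,\dd x .
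\]
Multiply by $\omega_m$ and sum. The density $z$ vanishes below $f(0)$, so $\int Ez=\kappa$, while $\int E\tilde z\le\kappa$. Thus $\rho(\tilde f)\ge\rho(f)$, and $f$ is optimal.

\subsection{Uniqueness}

Let $f_0,f_1$ be minimisers, and put $g_{1/2}=(g_0+g_1)/2$. For $m$ with $\omega_m>0$, equality must hold in the convexity inequality for (\ref{rep}). Therefore
\begin{equation}\label{eq}
\sigma_p(g_{1/2})=\tfrac12\bigl(\sigma_p(g_0)+\sigma_p(g_1)\bigr)\qquad\text{for a.e.\ }(x,p).
\end{equation}
Choose $x<f_0(0)\wedge f_1(0)$ such that (\ref{eq}) holds for a.e.\ $p$. For $i\in\{0,\frac12,1\}$ we have $g_i(x)=0$, so
\[
H(u,g_i)=(1-u)\exp(xu-F_i(u)),
\]
where $F_i(u)=\int_0^\infty(u-g_i(y))_+\,\dd y$. This function decreases continuously and strictly from $1$ to $0$. If $\sigma_p(g_0)\ne\sigma_p(g_1)$, the strict concavity of $\log(1-u)$ gives $H(u,g_{1/2})>p$ at their midpoint, contrary to (\ref{eq}). Hence $H(\cdot,g_0)=H(\cdot,g_1)$, that is, $F_0=F_1$. The proof of Theorem \ref{main} is complete. \qed

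\begin{ex}
In Robbins' problem $\ell(r)=r-1$ and $K=e^{-F}$. So there is a unique optimal memoryless curve, and along it
\[
f(t)^2\Bigl(e^{-F(t)}+\int_t^1e^{-F(u)}\dd u\Bigr)-e^{-F(t)}\int_0^tf(s)^2\,\dd s=2\kappa .
\]
By (\ref{intE}), $\kappa$ is the mean of the selected score.
\end{ex}

\section{The endpoint behaviour in best choice}

Let $\ell(r)={\bf 1}(r>1)$. For a curve $f$ put
\[
N(u,x):=\int_0^u(f(s)-x)_+\,\dd s,\qquad A(u):=\int_0^\infty e^{-x-N(u,x)}\,\dd x .
\]
Then $K=e^{-x-N}$. The temporal winning rate is $w(u):=\int_0^{f(u)}K\,\dd x=A(u)-e^{-f(u)}$. The success probability and the balance equation take the form
\begin{equation}\label{bc}
J(f)=\int_0^1\bigl(A(u)-e^{-f(u)}\bigr)\dd u,\qquad
e^{-f(t)}=\int_t^1\!\!\int_0^{f(t)}e^{-x-N(u,x)}\,\dd x\,\dd u .
\end{equation}
From now on $f=f^*$, $v=J(f)$, $q:=-\log\kappa$ and $\lambda(t):=1-\log(1-t)$. The next result adds error terms to the relation $f(t)+\log(1-t)\to q$ of \cite{GC}.

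\begin{prop}\label{end}
We have $A(1)=e^{-q}$ and, uniformly on $[0,1)$,
\[
e^{-f(t)}=e^{-q}(1-t)\bigl(1+O((1-t)\lambda(t))\bigr),\qquad f'(t)=\frac1{1-t}+O(\lambda(t)).
\]
\end{prop}

\begin{proof}
Here $a=e^{-f}$ and $\pi=w-fe^{-f}$, so the conservation law reads
\begin{equation}\label{cons}
w(t)-f(t)e^{-f(t)}+\int_t^1\!\!\int_0^{f(t)}xK(u,x)\,\dd x\,\dd u=e^{-q}.
\end{equation}
Since $K\le e^{-x}$, letting $t\to1$ gives $w(1-)=A(1)=e^{-q}$. Thus $w$ is bounded away from $0$. Equation (\ref{ode}) becomes
\[
-(e^{-f})'=\frac{w}{1+e^fc},\qquad 0\le e^{f(t)}c(t)\le1-t .
\]
It follows that $e^{-f}\asymp1-t$ and $f=O(\lambda)$. As $|A'|\le f$, we get $w=e^{-q}+O((1-t)\lambda)$. Substituting this back proves both estimates.
\end{proof}

By (\ref{intE}), $\iint_DxK=e^{-q}$, while $\iint_D(f(u)-x)K=A(0)-A(1)=1-e^{-q}$. Adding these gives the sum rule $\int_0^1fw=1$ of \cite{GC}, which is thus an integrated form of (\ref{cons}).

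\section{Choice in discrete time}

Now $n\ge2$ independent uniform scores are observed. A rule stops at the first $k$ with $X_k\le d_k$, where $d_n=1$. We use the following fact from \cite[Theorem 1 and Remark 1]{GC}: for every nondecreasing loss, the minimal risk over all threshold sequences is attained by a nondecreasing sequence. Let $v_n$ be the optimal best-choice probability.

\subsection{Uniqueness for best choice}

Pass to exponential scores with mean $n$ and to the thresholds $f_k=-n\log(1-d_k)$, $k<n$. Put $N_j(x):=n^{-1}\sum_{i\le j}(f_i-x)_+$. The success probability is $n^{-1}\sum_{k=1}^n\int_0^{f_k}e^{-x-N_{k-1}(x)}\dd x$, with $f_n=\infty$. It is at least
\[
J_n({\bf f}):=\frac1n\sum_{j=0}^{n-1}\int_0^\infty e^{-x-N_j(x)}\,\dd x-\frac1n\sum_{k=1}^{n-1}e^{-f_k},
\]
with equality for nondecreasing ${\bf f}=(f_1,\dots,f_{n-1})$. So $v_n$ is the maximum of $J_n$ on $[0,\infty]^{n-1}$. The partial derivatives of $J_n$ are $(e^{-f_k}-U_k)/n$, where
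\[
U_k:=\frac1n\sum_{j=k}^{n-1}\int_0^{f_k}e^{-x-N_j(x)}\,\dd x .
\]

\begin{theorem}\label{fin}
For every $n$ the balance equations $e^{-f_k}=U_k$, $k<n$, have exactly one solution in $(0,\infty)^{n-1}$. It is strictly increasing and is the only optimal nondecreasing threshold sequence.
\end{theorem}

\begin{proof}
Take a nondecreasing maximiser. The $k$th partial derivative is positive at $f_k=0$. It is negative for large $f_k$ if the preceding coordinates are finite, because $U_k$ then has order at least $e^{-f_k/n}$. So the maximiser is interior and solves the equations. A tie $f_k=f_{k+1}$ would give $U_k>U_{k+1}$, so there are no ties.

Let ${\bf f}\in(0,\infty)^{n-1}$, let $\tilde{\bf f}$ be arbitrary, and put $r_k=e^{f_k-\tilde f_k}$. For given $j,x$ let $I=\{i\le j:f_i>x\}$ and $s=s(j,x):=|I|/n<1$. By convexity of the positive part and the inequality of arithmetic and geometric means,
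\[
e^{N_j(x)-\tilde N_j(x)}\le\prod_{i\in I}r_i^{1/n}\le1+\frac1n\sum_{i\in I}\frac{r_i^s-1}{s}.
\]
Consequently,
\begin{equation}\label{sub}
J_n(\tilde{\bf f})-J_n({\bf f})\le\frac1n\sum_{k=1}^{n-1}\Biggl[\frac1n\sum_{j=k}^{n-1}\int_0^{f_k}e^{-x-N_j(x)}\,\frac{r_k^s-1}{s}\,\dd x-e^{-f_k}(r_k-1)\Biggr].
\end{equation}
For $0<s<1$ and $r\ne1$ we have $(r^s-1)/s<r-1$. So if ${\bf f}$ solves the equations, the right side is negative for every $\tilde{\bf f}\ne{\bf f}$.
\end{proof}

\subsection{Asymptotics of the value}

\begin{theorem}\label{asy}
As $n\to\infty$,
\[
v_n=v+\frac{1-e^{-q}}{2n}+\frac{e^{-q}}{12}\,\frac{\log n}{n^2}+O(n^{-2}).
\]
\end{theorem}

\begin{proof}
Let $t_k=k/n$ and take the trial thresholds $f_k=f(t_k)$, $k<n$. We first expand $J_n({\bf f})$, and then show that $v_n-J_n({\bf f})=O(n^{-2})$.

Let $\bar f$ equal $f_k$ on $[t_{k-1},t_k)$ for $k<n$, and $f_{n-1}$ on the last slot. Bars will mark quantities computed for $\bar f$; thus $\bar N(t_j,x)=N_j(x)$. Put $\varphi=\bar f-f$ and $\Phi(u)=\int_0^u|\varphi|$. On slot $k<n$ write $i=n-k$ and $\theta=n(t_k-t)\in[0,1]$. Proposition \ref{end} gives
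\[
\varphi(t)=\frac\theta i+O\Bigl(\frac1{i^2}+\frac{\lambda(t_k)}n\Bigr),\qquad
e^{-f(t)}=e^{-q}\,\frac in\,\Bigl(1+O\Bigl(\frac1i+\frac{i\lambda(t_k)}n\Bigr)\Bigr).
\]
On the last slot $\varphi(t)=\log(n(1-t))+O(1)$. Summing over the slots, we find that $\Phi(u)=O(\min(\lambda(u),\log n)/n)$ and
\begin{equation}\label{sums}
\int_0^1\varphi=\frac{\log n}{2n}+O(n^{-1}),\qquad
\int_0^1e^{-f}(e^{-\varphi}-1+\varphi)=\frac{e^{-q}\log n}{6n^2}+O(n^{-2}).
\end{equation}

The difference $(\bar f-x)_+-(f-x)_+$ equals $\varphi\,{\bf 1}(x<f)$ unless $x$ lies between $f$ and $\bar f$, and there the error is at most $|\varphi|$. Since $e^{-f}$ is Lipschitz, $|e^{-f}-e^{-\bar f}|=O(1/n)$. Taylor's formula therefore gives
\begin{equation}\label{dA}
\bar A(u)-A(u)=-\int_0^u\varphi(s)\int_0^{f(s)}e^{-x-N(u,x)}\dd x\,\dd s+O\bigl(\Phi(u)^2+\Phi(u)/n\bigr).
\end{equation}
Integrating over $u$ and using the balance equation in (\ref{bc}), we get $\int(\bar A-A)=-\int\varphi e^{-f}+O(n^{-2})$. By (\ref{sums}),
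\[
J(\bar f)=v-\frac{e^{-q}\log n}{6n^2}+O(n^{-2}).
\]
For $u=1$ the inner integral in (\ref{dA}) is $e^{-q}+O(1-s)$, and $\int(1-s)|\varphi(s)|\,\dd s=\int\Phi=O(1/n)$. Hence
\[
\bar A(1)=e^{-q}-\frac{e^{-q}\log n}{2n}+O(n^{-1}).
\]
Inside each slot $0\le\bar A''\le\bar f^{\,2}$, and $\int\bar f^{\,2}$ is bounded. The trapezoidal rule and $e^{-f_{n-1}}=O(1/n)$ yield
\[
J_n({\bf f})=J(\bar f)+\frac{1-\bar A(1)}{2n}+O(n^{-2}).
\]
Since $\frac14-\frac16=\frac1{12}$, the asserted expansion holds for $J_n({\bf f})$.

For the upper bound, compare $U_k$ with the balance equation at $t_k$. We have
\[
|N_{\lfloor nu\rfloor}(x)-N(u,x)|\le\Phi(u)+f(u)/n=O(\lambda(u)/n),
\]
so $|U_k-e^{-f_k}|=O((1-t_k)\lambda(t_k)/n)$. Therefore
\[
\varepsilon_k:=1-e^{-f_k}/U_k=O(\lambda(t_k)/n).
\]
For large $n$, at least a fixed fraction $\delta>0$ of $U_k$ comes from pairs $(j,x)$ with $s(j,x)\le7/8$. To see this, note that $U_k\le1-t_k$ and that the $N_j$ are uniformly bounded. For $t_k\le3/4$ use the terms with $j\le7n/8$, and for $t_k>3/4$ use the range $f(1/4)<x<f(1/2)$.

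As $(r^s-1)/s$ is nondecreasing in $s$, the $k$th bracket in (\ref{sub}) is at most
\[
U_k\bigl[\varepsilon_k(r_k-1)-\delta h(r_k)\bigr],\qquad h(r):=r-1-\tfrac87(r^{7/8}-1).
\]
On $[0,\infty)$ the function $h$ dominates a positive multiple of $\min\{(r-1)^2,|r-1|\}$. Since $\max_k|\varepsilon_k|\to0$, the bracket is at most a constant times $\varepsilon_k^2$, whatever $r_k$. Finally $n^{-1}\sum_k\varepsilon_k^2=O(n^{-2})$, so $0\le v_n-J_n({\bf f})=O(n^{-2})$.
\end{proof}

\subsection{A loss with two optimal rules}

Theorems \ref{main} and \ref{fin} suggest that uniqueness might hold for all losses and all $n$. This is false, already for a reward on the best item combined with a penalty on the worst.

\begin{theorem}\label{two}
For every sufficiently large $n$ there is $\theta\in(0,1)$ such that the nondecreasing loss $(1-\theta){\bf 1}(r=n)-\theta\,{\bf 1}(r=1)$ has at least two optimal nondecreasing threshold sequences.
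\end{theorem}

\begin{proof}
We return to uniform scores. The probabilities of choosing the worst and the best score are
\[
Y=\sum_{k=1}^n\int_0^{d_k}x^{n-k}\prod_{j<k}(x-d_j)_+\,\dd x,\qquad
J=\sum_{k=1}^n\int_0^{d_k}(1-x)^{n-k}\prod_{j<k}(1-d_j\vee x)\,\dd x .
\]
They are continuously differentiable in the thresholds, and polynomial on the set of nondecreasing sequences. Put $\alpha=d_{n-2}$, $\beta=d_{n-1}$ and
\[
p(x)=\prod_{j\le n-3}(x-d_j)_+,\qquad \bar p(x)=\prod_{j\le n-3}(1-d_j\vee x),\qquad I=\int_0^\alpha\bar p\,\dd x .
\]
At a nondecreasing sequence,
\begin{align*}
Y_\alpha&=p(\alpha)\alpha^2-\int_\alpha^\beta xp\,\dd x-\int_\beta^1(x-\beta)p\,\dd x,\\
Y_\beta&=p(\beta)\beta(\beta-\alpha)-\int_\beta^1(x-\alpha)p\,\dd x,\\
J_\alpha&=(1-\alpha)^{n-1}-\int_0^\alpha(2-\beta-x)\bar p\,\dd x,\\
J_\beta&=(1-\beta)^{n-1}-T,\qquad T:=(1-\alpha)I+\int_\alpha^\beta(1-x)^{n-2}\dd x .
\end{align*}
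For $\theta=0$ every minimiser has $\beta>1/2$, because $Y_\beta<0$ when $\beta\le1/2$. For $\theta=1$, Theorem \ref{fin} gives $(1-\beta)^{n-1}=T>\beta(1-\beta)^{n-2}$, so $\beta<1/2$.

The set of $\theta$ admitting a minimiser with $\beta\ge1/2$ is closed, and so is the set admitting one with $\beta\le1/2$. They are nonempty and cover $[0,1]$, so they meet at some $\theta\in(0,1)$. It suffices to show that for large $n$ no minimiser has $\beta=1/2$.

Suppose one does. Write the risk, up to a positive factor, as $\rho=Y-\nu J$ with $\nu>0$. At $\alpha=0$ we have $\rho_\alpha<0$. Hence $\alpha>0$ and $\rho_\alpha=\rho_\beta=0$. Put
\[
z=p(1),\qquad M=\int_{1/2}^1p\,\dd x,\qquad M_1=\int_{1/2}^1(1-x)p\,\dd x .
\]
Since $d_j\le1/2$ for $j<n$, we have $(2x-1)_+^{n-3}\le p(x)/z\le x^{n-3}$. Therefore
\[
\frac z{2n}\le M\le\frac z{n-2},\qquad \frac z{4n^2}\le M_1=O(M/n),\qquad p(1/2)\le2^{3-n}z .
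\]
Here and below the estimates are uniform in the thresholds and in $\nu$. The two stationarity conditions give
\begin{align}
\nu\,(T-2^{1-n})&=(1-\alpha)M-M_1-p(\beta)\beta(\beta-\alpha),\label{s1}\\
\nu\Bigl(\int_0^\alpha(\tfrac32-x)\bar p\,\dd x-(1-\alpha)^{n-1}\Bigr)&\le\bigl(\tfrac12+o(1)\bigr)M.\label{s2}
\end{align}

We claim that $\alpha<0.45$ for large $n$. Suppose $\alpha\ge0.45$. As $\bar p$ is nonincreasing, $(1-\alpha)^{n-3}\le I/\alpha$ and $\int_0^\alpha x\bar p\,\dd x\le\alpha I/2$. Thus $T\le(1-\alpha)I/(2\alpha)$, and (\ref{s1}) gives $\nu I\ge(2\alpha-o(1))M$. Then (\ref{s2}) implies
\[
3\alpha-\alpha^2-2(1-\alpha)^2\le\tfrac12+o(1).
\]
The left side is at least $0.5425$ on $[0.45,0.5]$, which proves the claim.

It follows that $z\ge(1-\alpha)^{n-3}\ge0.55^n$, so $2^{-n}\le z\,(10/11)^n$. The inequality $1-d\vee x\ge(1-d)(1-x)$ gives $T\ge0.55\,z\int_0^{1/2}(1-x)^{n-2}\dd x$. Hence $\nu=O(1)$ by (\ref{s1}).

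Differentiate once more within the set of nondecreasing sequences. Using $p'(x)=O(n2^{-n}z)$ on $[0,1/2]$, we obtain
\[
\rho_{\alpha\alpha}=O(nz),\qquad\rho_{\beta\beta}=O(n2^{-n}),\qquad
\rho_{\alpha\beta}=M-p(\beta)\beta-\nu I .
\]
Eliminating $\nu I$ by (\ref{s1}) yields, for large $n$,
\[
(1-\alpha)\rho_{\alpha\beta}=M_1-\tfrac14p(\tfrac12)+\nu\int_\alpha^{1/2}(1-x)^{n-2}\dd x-\nu\,2^{1-n}\ge\frac z{5n^2}.
\]
On the other hand $\rho_{\alpha\alpha}\rho_{\beta\beta}=O(n^2z^2(10/11)^n)$. So the Hessian in $(\alpha,\beta)$ has negative determinant, and there is a direction of negative curvature along which $\alpha$ does not decrease. A small step in this direction keeps the sequence nondecreasing and lowers the risk, a contradiction.
\end{proof}

\end{document}
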